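# Exact spin structure of the spin-1 Bose-Hubbard model with two- and three-body interactions

Claude

*Autonomous unpublished manuscript*

## Abstract

We classify the ways in which ground states of antiferromagnetic spin-1 lattice bosons can break spin symmetry. The result holds in the thermodynamic limit, in every dimension, and at all hoppings, densities and stable repulsive two- and three-body couplings. Every periodic phase is either spin isotropic or polar. A polar phase keeps time reversal and an O(2) subgroup of the rotations, and has an excess of bosons with zero spin projection on its axis. Magnetic, biaxial, oblate and polyhedral orders are impossible. In particular, the transition from a longitudinal to a transverse polar superfluid reported for the chain does not exist, in finite or infinite systems. For the two-body chain with $U_2>U_0$ we also prove that every phase is isotropic.

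**Keywords:** Bose-Hubbard model, spinor gases, nematic order, rigorous results

## 1. Introduction

Atoms held in optical traps keep their hyperfine spin, so a lattice Bose gas can order magnetically as well as become superfluid [1]. The standard description of spin-1 atoms adds an on-site spin interaction to the Bose-Hubbard model [2]. Virtual transitions to higher bands generate further three-body terms [3]. For antiferromagnetic coupling, approximate and numerical methods find singlet, dimerized and nematic insulators, together with polar superfluids [2,4,5].

Hincapie-F, Franco and Silva-Valencia [6] studied the chain with both kinds of interaction by the density matrix renormalization group. They found isotropic Mott lobes and reported a transition, caused by the three-body terms, between two superfluids. In the longitudinal polar superfluid (LPS) the spin populations obey $N_0>N_\pm$. In the transverse polar superfluid (TPS) they obey $N_0<N_\pm$.

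Few exact results are available. Katsura and Tasaki [7] determined the total spin of the ground state on a finite lattice, for a two-body spin interaction. They stressed that this does not fix the magnetic structure, and left its characterization as a challenge. Tasaki [8] bounded the populations in a strong quadratic Zeeman field. Nematic long-range order has been proved in some of the spin models that arise at strong coupling [9], but this does not identify the ordered states. For those spin models, Ueltschi [10] argued that the extremal states are uniaxial with a definite sign of the quadrupole moment. Simulations support this picture [11].

Here we prove the corresponding classification for the ground states of the full boson model, with no small parameter. The Hamiltonian has no sign problem in the Cartesian spin basis, as is familiar from the spin models [10]. We first turn this into a Perron-Frobenius theorem for infinite systems. It expresses ground states through square roots of classical measures, in the spirit of Matsui's work on quantum Potts models [12]. The main new idea is to apply that theorem in all Cartesian frames at once. The topology of SO(3) then forces an unbroken axial symmetry.

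Section 2 defines the model and its phases. Section 3 contains the theorems and their proofs, and Sec. 4 gives the conclusions.

## 2. Model

On $\mathbb Z^d$, or on a finite connected part of it, we consider the Hamiltonian of Ref. [6],

$$
\mathcal H=-t\sum_{\langle ij\rangle,\sigma}\big(b^\dagger_{i,\sigma}b_{j,\sigma}+\text{h.c.}\big)+\sum_iW_i ,
$$

$$
W=n(n-1)\Big[\frac{U_0}{2}+\frac{V_0}{6}(n-2)\Big]+v(n)\,(\mathbf S^2-2n),\qquad v(n)=\frac{U_2}{2}+\frac{V_2}{6}(n-2). \tag{1}
$$

We assume $t,U_0,U_2>0$, and either $V_0>0,\ V_2\ge0$ or $V_0=V_2=0$. This includes the relation $V_2=2U_2V_0/U_0$ used in Ref. [6]. Put $p=3$ if $V_0>0$ and $p=2$ otherwise. Then $W\ge c\,n^p-C$ for some $c>0$.

**Cartesian basis.** Up to irrelevant phases, $b_0=a_3$ and $b_\pm=(a_1\mp ia_2)/\sqrt2$. The operators $a_c$, $c=1,2,3$, rotate as a real vector, and

$$
\mathbf S^2-2n=n(n-1)-A^\dagger A,\qquad A=a_1^2+a_2^2+a_3^2 . \tag{2}
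$$

A *configuration* lists the occupations of the three Cartesian components at each site. In this basis, time reversal is complex conjugation.

All off-diagonal elements of $\mathcal H$ are nonpositive. They come from two kinds of *moves*: a boson hops across a bond, or two bosons of one component on a site both change to another component. For a move $\alpha\to\beta$ on a bond or site, we write the matrix element as $-J(\alpha,\beta)<0$.

For configurations in a finite connected region, write $\alpha\sim\beta$ if they have the same particle number and the same parities of $N_1,N_2,N_3$. Each such class is connected by moves, since we can gather all bosons on one site and convert pairs there.

Let $D\subset{\rm SO}(3)$ consist of the identity and the three half-turns (rotations by $\pi$) about the coordinate axes. If $\alpha$ and $\beta$ have equal particle number, the half-turn about axis $c$ multiplies $|\alpha\rangle\langle\beta|$ by $(-1)^{N_c(\alpha)-N_c(\beta)}$. Averaging over $D$ therefore keeps exactly the elements with $\alpha\sim\beta$.

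**Infinite systems.** A state $\omega$ is a consistent family of density matrices $\rho$ for the finite regions, each commuting with the particle number of its region. It is *periodic* if it is invariant under $\ell\mathbb Z^d$ for some $\ell$.

Fix any chemical potential $\mu$, and let $e(\omega)$ be the expectation of $\mathcal H-\mu N$ per site. A *ground state* minimizes $e$ among periodic states of all periods. A *phase* is a ground state that is ergodic, meaning extremal among the $\ell\mathbb Z^d$-invariant states for some $\ell$. Dimerized states are included.

We use three standard facts; for the first two see Sec. 4.3 of Ref. [13].

1. The $\ell\mathbb Z^d$-invariant states form a Choquet simplex. Thus every ground state is a mixture of phases. Also, an invariant state dominated by a finite sum of ergodic states is a convex combination of them.
2. In an ergodic state, spatial averages of a local operator converge in mean square to their expectation.
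3. Translation-invariant states with $e\le C$ form a compact set under local convergence. On this set $e$ is lower semicontinuous and one-body expectations are continuous. These properties follow from $W\ge cn^p-C$.

## 3. Exact results

### 3.1. Finite lattices

We begin with the setting of Ref. [6], allowing a cutoff on the total occupation of each site.

**Theorem 1.** *Consider $N$ bosons on a finite connected lattice of $L$ sites, either with no cutoff or with a cutoff $n_{\max}\ge2$ and $N<n_{\max}L$. The ground state with $S^z=0$ is unique.*

*(a) For even $N$ it is a singlet. At every site $\langle n_{i,0}\rangle=\langle n_{i,\pm}\rangle$ and $Q_{zz}=\langle (S_i^z)^2-\mathbf S_i^2/3\rangle=0$.*

*(b) For odd $N$ it has spin one, and $\langle n_{i,0}\rangle>\langle n_{i,\pm}\rangle$ at every site.*

For $V_2=0$ and no cutoff, the total spin is due to Ref. [7], whose method we follow. The equality of populations in a singlet was noted in Ref. [8].

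*Proof.* The classes stay connected under the cutoff. Indeed, a vacancy can be brought to any bond, used to exchange two bosons across it, and sent back. By the Perron-Frobenius theorem, each class has a unique lowest vector, and its coefficients are strictly positive. This vector is an eigenvector of the total spin.

Suppose the class has $l$ odd components, and put $\phi_c^\dagger=\sum_ia^\dagger_{i,c}$. The vector

$$
\prod_{c\ \rm odd}\phi_c^\dagger\;(\boldsymbol\phi^\dagger\cdot\boldsymbol\phi^\dagger)^{(N-l)/2}|0\rangle ,
$$

projected on the cutoff space, is nonzero and has nonnegative coefficients. It has spin $l$, because a product of $l$ distinct coordinates is a harmonic polynomial. It overlaps the lowest vector of the class, which therefore has spin $l$ too.

For $l=2$ or $3$, this multiplet has a member transforming as $x_1^2-x_2^2$ or $x_3(x_1^2-x_2^2)$. That member lies in a class with $l-2$ odd components, and its spin shows that it is not the lowest vector there. So the ground states have $l=0$ for even $N$ and $l=1$ for odd $N$. Rotation invariance gives (a).

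For odd $N$, let $\psi^c$ be the normalized positive ground state with $N_c$ odd. Cyclic permutation of the axes permutes these three vectors, so they form the Cartesian basis of the triplet. The member with $S^z=0$ is $\psi^3$. Rotation covariance gives

$$
\langle\psi^a|a^\dagger_{i,c}a_{i,c'}|\psi^b\rangle=\lambda_0\,\delta_{ab}\delta_{cc'}+\lambda_1\,\delta_{ac}\delta_{bc'}+\lambda_2\,\delta_{ac'}\delta_{bc}.
$$

By positivity, $\lambda_1=\langle\psi^1|a^\dagger_{i,1}a_{i,2}|\psi^2\rangle>0$, and likewise $\lambda_2\ge0$. In $\psi^3$ we have $\langle n_{i,\pm}\rangle=\lambda_0$ and $\langle n_{i,0}\rangle=\lambda_0+\lambda_1+\lambda_2$. ∎

The inequality $N_\pm>N_0$ that defines the TPS thus never holds in these ground states. The nonzero $Q_{zz}$ reported in Ref. [6] at two bosons per site is also excluded.

Theorem 1 does not settle the thermodynamic limit, since finite-size singlets can converge to a mixture of ordered states. That limit is the subject of the next theorem.

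### 3.2. Classification of phases

Let $K\subset{\rm SO}(3)$ be the group of spin rotations that leave a phase invariant. For a unit vector $\mathbf u$, let ${\rm O}(2)_{\mathbf u}$ be the group of rotations that send $\mathbf u$ to $\pm\mathbf u$.

**Theorem 2.** *In every dimension, and for every $\mu$ and all couplings allowed in Sec. 2, each phase $\omega$ has the following properties.*

*(a) It is invariant under time reversal.*

*(b) Either $K={\rm SO}(3)$ (isotropic phase), or $K={\rm O}(2)_{\mathbf u}$ for some $\mathbf u$ (polar phase).*

*(c) In a polar phase, at every site,*

$$
\omega(a^\dagger_{i,c}a_{i,c'})=r_i\,\delta_{cc'}+m_i\,u_cu_{c'}\qquad\text{with } m_i>0. \tag{3}
$$

*(d) Let $O$ be a component of $\mathbf S_i$, or any bounded local number-conserving operator whose average over $K$ vanishes. Let $O_x$ be its translates, and put $O_\Lambda(k)=|\Lambda|^{-1}\sum_{x\in\Lambda}e^{ik\cdot x}O_x$. For every wave vector $k$, $\omega\big(O_\Lambda(k)^\dagger O_\Lambda(k)\big)\to0$ as the cube $\Lambda$ grows.*

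Part (b) excludes biaxial and polyhedral order. Part (c) excludes oblate order, and shows that no higher multipole can order without the quadrupole. Part (d) excludes ferromagnetic, Néel and spiral order, including incommensurate spirals.

### 3.3. A Perron-Frobenius theorem in infinite volume

The diagonal elements of a state $\omega$ define a probability measure $P$ on infinite configurations. Fix a finite region. Let $\eta$ denote the configuration outside it, and let $P_{\rm out}$ be the law of $\eta$. For an inside configuration $\alpha$, define the measure

$$
P_\alpha(d\eta)=P(\alpha|\eta)\,P_{\rm out}(d\eta).
$$

For $\alpha,\beta$ with equal particle number, introduce the Hellinger affinity

$$
F_P(\alpha,\beta)=\int\sqrt{dP_\alpha\,dP_\beta}.
$$

The affinity is monotone in both measures. By the Cauchy-Schwarz inequality, it does not decrease when the same Markov kernel is applied to both.

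In each number sector $F_P$ is a Gram matrix, and its diagonal is given by $P$. When the region is enlarged, $F_P(\alpha,\beta)=\sum_\gamma F_P(\alpha\gamma,\beta\gamma)$, where $\gamma$ runs over configurations of the added sites. So, for any probability measure $P$, these matrices are the density matrices of a state. We call it $\omega_P$.

To compare $\omega$ with $\omega_P$, consider $G\mapsto\omega(|\beta\rangle\langle\alpha|\otimes 1_G)$ for outside events $G$ that depend on finitely many sites. Its modulus is at most $[P_\alpha(G)+P_\beta(G)]/2$. It therefore extends to a complex measure with a density $M(\alpha,\beta|\eta)$ relative to $P_{\rm out}$. For almost every $\eta$, the matrix $M$ is positive semidefinite, with diagonal $P(\alpha|\eta)$. Hence

$$
\rho(\alpha,\beta)=\int M(\alpha,\beta|\eta)\,dP_{\rm out},\qquad |\rho(\alpha,\beta)|\le F_P(\alpha,\beta). \tag{4}
$$

**Proposition.** *Let $\omega$ be a phase with diagonal measure $P$.*

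*(i) If $\alpha\sim\beta$ in a box, then $P_\alpha$ and $P_\beta$ have the same null sets.*

*(ii) There is a $g\in D$ with $g\omega=\omega_P$. In particular, all density matrices of $g\omega$ have nonnegative entries.*

*Proof. Step 1: equality on moves.* The energy of a period cell is

$$
\ell^d e(\omega)=E_{\rm diag}(P)-\sum_{\alpha\to\beta}J(\alpha,\beta)\,{\rm Re}\,\rho(\alpha,\beta), \tag{5}
$$

where the sum runs over moves modulo $\ell\mathbb Z^d$. It converges absolutely, also with $F_P$ in place of $\rho$. Indeed, $F_P(\alpha,\beta)\le[P(\alpha)+P(\beta)]/2$, the row sums of $J$ grow at most as the $p$-th power of the occupations, and finite energy implies $\omega(n_i^p)<\infty$.

By (4) and (5), $e(\omega_P)\le e(\omega)$. So $\omega_P$ is also a ground state, and $\rho(\alpha,\beta)=F_P(\alpha,\beta)$ for every move. Summing (4) over $\gamma$ then shows that

$$
\rho(\alpha\gamma,\beta\gamma)=F_P(\alpha\gamma,\beta\gamma) \tag{6}
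$$

for a move inside any larger box, with any configuration $\gamma$ on the remaining sites.

*Step 2: proof of (i).* Take a move $\alpha\to\beta$ on a site or bond $X$. Suppose $P_\alpha$ gives mass $s>0$ to a $P_\beta$-null set. For this step, replace $\ell$ by a multiple so large that the translates of $X$ by $\ell\mathbb Z^d$ are disjoint and no bond meets two of them.

Independently on each translate, interchange the configurations $\alpha$ and $\beta$ with probability $\varepsilon$. Call the resulting periodic measure $P^\varepsilon$. Its diagonal energy per cell differs from that of $P$ by $O(\varepsilon)$.

Now consider the affinity of any move. Interchanges outside its support act as a common Markov kernel, so they cannot lower it. At most one translate meets the support. Randomizing that translate gives a measure that is at least $(1-\varepsilon)P$. Thus $F_{P^\varepsilon}\ge(1-\varepsilon)F_P$ for every move.

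For the chosen move, randomizing $X$ replaces the two measures by $(1-\varepsilon)P_\alpha+\varepsilon P_\beta$ and $(1-\varepsilon)P_\beta+\varepsilon P_\alpha$. The null set now contributes, so

$$
F_{P^\varepsilon}(\alpha,\beta)\ge(1-\varepsilon)F_P(\alpha,\beta)+s\sqrt{\varepsilon(1-\varepsilon)} .
$$

It follows that

$$
\ell^d\big[e(\omega_{P^\varepsilon})-e(\omega_P)\big]\le C\varepsilon-J(\alpha,\beta)\,s\sqrt{\varepsilon(1-\varepsilon)} .
$$

This is negative for small $\varepsilon$, contradicting minimality. The same argument applies to the reverse move, so $P_\alpha$ and $P_\beta$ have the same null sets. This passes to larger boxes by restriction, and to whole classes by connectivity.

*Step 3: equality on classes.* Fix a box and a class. For almost every $\eta$, write $M(\alpha,\beta|\eta)=\langle w_\alpha,w_\beta\rangle$, with $\|w_\alpha\|^2=P(\alpha|\eta)$. By (i), the vectors of the class are either all zero or all nonzero. By (6), two vectors related by a move satisfy $\langle w_\alpha,w_\beta\rangle=\|w_\alpha\|\|w_\beta\|$. If they are nonzero, all vectors of the class therefore point in the same direction. Integrating over $\eta$ gives

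$$
\rho(\alpha,\beta)=F_P(\alpha,\beta)\qquad\text{whenever }\alpha\sim\beta . \tag{7}
$$

*Step 4: proof of (ii).* Equation (7) says that $\sum_{g\in D}g\omega_P=\sum_{g\in D}g\omega$. So $\omega_P$ is dominated by a sum of four ergodic states. By fact 1, it is a convex combination $\sum_g\pi_g\,g\omega$.

By (4), every entry of each $g\omega$ has modulus at most the corresponding entry $F_P$ of $\omega_P$. An average of such numbers equals $F_P$ only if every term with $\pi_g>0$ equals $F_P$. Hence $g\omega=\omega_P$ for any such $g$. ∎

### 3.4. Proof of Theorem 2

*Part (a).* By the Proposition, all density matrices of $\omega$ are real in the Cartesian basis.

*Part (b).* For each $R\in{\rm SO}(3)$, the rotated state $R\omega$ is a phase. Define the closed set

$$
\mathcal C=\{R:\ \text{all density matrices of }R\omega\text{ have nonnegative entries}\}.
$$

By the Proposition, the four sets $g\mathcal C$, $g\in D$, cover SO(3).

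Suppose $R$ lies in two of them, $g\mathcal C$ and $g'\mathcal C$. Then $gR\omega$ and $g'R\omega$ have nonnegative entries that differ at most by signs, so the two states coincide. Therefore the half-turn $R^{-1}gg'R$ belongs to $K$.

Assume that $K$ contains only finitely many half-turns. Let $Z$ be the set of rotations that carry the axis of one of them onto a coordinate axis. This is a finite, possibly empty, union of circles, and $gZ=Z$ for $g\in D$. Removing finitely many smooth circles does not disconnect a connected three-dimensional manifold, so ${\rm SO}(3)\setminus Z$ is connected.

However, the four sets $g\mathcal C\setminus Z$ cover this space, are relatively closed, and are disjoint. They are all nonempty, because $D$ permutes them transitively. This contradicts connectedness.

Thus $K$ is a closed subgroup with infinitely many half-turns. Up to conjugation, the infinite closed subgroups of SO(3) are SO(2), O(2) and SO(3). The first has only one half-turn, which proves (b).

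*Part (c).* The matrix $\Gamma_{cc'}=\omega(a^\dagger_{i,c}a_{i,c'})$ is real, symmetric and $K$-invariant. It therefore has the form (3) with real $m_i$. Rotate so that $\mathbf u=(1,1,1)/\sqrt3$. Then

$$
\Gamma_{12}\Gamma_{23}\Gamma_{31}=m_i^3/27 .
$$

This product is unchanged by $D$, so the Proposition gives $m_i\ge0$.

Suppose $m_i=0$ at some site. Take any $R$, and let $P$ be the diagonal measure of $R\omega$. Since $\omega_P$ is a rotation of $\omega$, we have $\omega_P(a^\dagger_{i,c'}a_{i,c})=0$ for $c\ne c'$.

Let $\alpha\not\sim\beta$ have equal particle number in a box containing $i$. Their parities differ in exactly two components, $c$ and $c'$. One of them, say $\alpha$, contains a boson of type $c$. Move it to $i$ to obtain $\alpha'\sim\alpha$. Then change its type to $c'$ to obtain $\beta'\sim\beta$.

The entry $F_P(\alpha',\beta')$ contributes with a positive coefficient to $\omega_P(a^\dagger_{i,c'}a_{i,c})$, which is a sum of nonnegative terms. So this entry vanishes, meaning that $P_{\alpha'}$ and $P_{\beta'}$ are mutually singular. By (i), so are $P_\alpha$ and $P_\beta$. By (4), the $(\alpha,\beta)$ entry of $R\omega$ is zero.

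Hence $R\omega$ is $D$-invariant for every $R$. Then $K$ contains all half-turns, and the phase is isotropic. This proves (c).

*Part (d).* The $K$-average of $\mathbf S_i$ vanishes by (b). Truncating the particle number in the support of $O$ commutes with rotations. It approximates all $O_x$ uniformly in the seminorm $\omega(O^\dagger O)^{1/2}$. So we may assume that $O$ lies in a finite-dimensional unitary representation of $K$.

The group $K$ is generated by its half-turns. The orthogonal complement of the $K$-invariant operators is therefore spanned by operators that are odd under some half-turn $h\in K$. By the triangle inequality, it suffices to treat one such operator.

By (b), we can choose a frame with $h\in D\subset K$. In this frame the Proposition gives $\omega=\omega_P$. Our operator is a finite combination of $h$-odd operators $E=|\alpha\rangle\langle\beta|$. These satisfy $\omega(E_x)=0$ and $\omega(E_x^\dagger E_y)\ge0$. Consequently

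$$
\omega\big(E_\Lambda(k)^\dagger E_\Lambda(k)\big)\le\omega\big(E_\Lambda(0)^\dagger E_\Lambda(0)\big)\longrightarrow0
$$

by fact 2. ∎

The same proof applies to the spin-1 model $-\sum_{\langle ij\rangle}[J_1\mathbf S_i\cdot\mathbf S_j+J_2(\mathbf S_i\cdot\mathbf S_j)^2]$ with $0<J_1<J_2$. Its moves are exchanges and pair conversions on bonds, with amplitudes $J_1$ and $J_2-J_1$, and they connect the same classes. At zero temperature, this establishes the symmetry and the sign of the order proposed in Ref. [10].

### 3.5. Longitudinal and transverse states

Let $\Delta(\omega)$ be the site average of $\omega\big(n_{i,0}-\tfrac12(n_{i,+}+n_{i,-})\big)$. A state is longitudinal if $\Delta>0$ and transverse if $\Delta<0$. Let $m$ be the site average of $m_i$, with $m=0$ in an isotropic phase. Let $m^*$ be the supremum of $m$ over all phases at the given couplings and $\mu$.

**Corollary.** *The values of $\Delta$ in ground states fill exactly the interval $[-m^*/2,\,m^*]$. If $\omega_q$ is a translation-invariant minimizer of $e-q\Delta$, where $q$ is a quadratic Zeeman field, then*

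$$
\lim_{q\downarrow0}\Delta(\omega_q)=m^*,\qquad \lim_{q\uparrow0}\Delta(\omega_q)=-\frac{m^*}{2}. \tag{8}
$$

*Proof.* In a phase, Eq. (3) gives $\Delta=m(3u_z^2-1)/2$. Rotations make this take every value in $[-m/2,m]$. Every ground state is a mixture of phases, and averaging over translations preserves $\Delta$. The endpoints are attained by fact 3.

For any ground state $\omega$, we have $e(\omega_q)-q\Delta(\omega_q)\le e(\omega)-q\Delta(\omega)$. So $q\Delta(\omega_q)\ge q\Delta(\omega)$, and every limit point of $\omega_q$ as $q\to0$ is a ground state. This gives (8). ∎

At zero field, longitudinal and transverse ground states therefore exist at exactly the same parameters. Every transverse phase is a longitudinal phase with its axis turned. No value of the density, hopping or three-body coupling separates them.

### 3.6. Isotropy of the chain at all hoppings

In one range of couplings we can also eliminate the polar alternative. We combine the Corollary with spin reflection positivity [14,15] and an uncertainty argument of the type used in Refs. [16,17].

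**Theorem 3.** *Let $d=1$, $V_0=V_2=0$ and $U_2>U_0>0$. For every $t>0$ and every $\mu$, all phases are isotropic.*

*Proof.* Put $\kappa=U_2-U_0$ and $w(n,n_0)=U_0n^2+(U_0+U_2)(n_0-\frac12)n$. Since $A=b_0^2+2b_+b_-$,

$$
W=\frac{U_0}{2}n_0(n_0-1)+w(n_+,n_0)+w(n_-,n_0)+\frac\kappa2(S^z)^2-U_2\big(b_0^{\dagger2}b_+b_-+\text{h.c.}\big).
$$

On a ring, let $H$ include the $\mu$ and $q$ terms, and let $E$ be its lowest energy. For real $h_i$, obtain $H(h)$ by replacing $(S_i^z)^2$ with $(S_i^z-h_i)^2$.

Cut off each spin component at a common occupation, and apply the Trotter formula to ${\rm Tr}\,e^{-\beta H(h)}$. Use the first-order factor for the conversion term. Write each factor containing $(S_i^z-h_i)^2$ as a Gaussian average of $e^{i\xi(n_{i,+}-n_{i,-}-h_i)}$.

Now expand in the occupation histories of the $0$ component and the positions of the conversions. The weights are nonnegative. The remaining traces over the $+$ and $-$ components are complex conjugates, and $h$ enters only through a phase. So the partition function is largest at $h=0$. Letting $\beta\to\infty$ and removing the cutoff gives $H(h)\ge E$, that is,

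$$
H-E\ge\kappa S(h)-\frac\kappa2\|h\|^2,\qquad S(h)=\sum_ih_iS_i^z . \tag{9}
$$

Take a ground state $\psi$ with definite momentum and density $\bar n$, and put $\varphi=S(h)\psi$. Apply (9), with $\lambda h$ in place of $h$, to $\psi+\lambda s\varphi$. The first order in $\lambda$ gives $\langle\psi,\varphi\rangle=0$. The second order, optimized over real $s$, gives

$$
\|\varphi\|^4\le\frac{\|h\|^2}{2\kappa}\langle\varphi,(H-E)\varphi\rangle .
$$

Only the hopping fails to commute with $S(h)$, so

$$
\langle\varphi,(H-E)\varphi\rangle=\tfrac12\langle[S(h),[H,S(h)]]\rangle\le t\bar n\,\|\nabla h\|^2 .
$$

The density is bounded uniformly in the ring length and in $|q|\le1$. Let the length tend to infinity and then let $q\uparrow0$, along subsequences. By (8), we obtain a translation-invariant ground state $\omega$ with $\Delta(\omega)=-m^*/2$ and

$$
\omega\big(S(h)^\dagger S(h)\big)\le C\,\|h\|\,\|\nabla h\| \tag{10}
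$$

for finitely supported $h$. Complex $h$ is covered by separating real and imaginary parts.

Let $\nu$ be the spectral measure of $\omega(S_0^zS_j^z)$. Inserting normalized plane waves on $r$ sites into (10) bounds its Fejér means by $C(k^2+2/r)^{1/2}$. Hence $d\nu\le C|k|\,dk/2\pi$.

Choose real, finitely supported $h$ with $h_0=1$, whose Fourier transform approximates a multiple of $1/(|k|+\epsilon)$. Since $\int dk/|k|$ diverges, $\omega(S(h)^2)$ can be made arbitrarily small by taking $\epsilon$ small.

Finally, decompose $\omega$ into phases $\omega'$. At the origin, $[S(h),b_+^\dagger b_-]=2b_+^\dagger b_-$. By (3) and the Cauchy-Schwarz inequality,

$$
m(1-u_z^2)=2|\omega'(b_+^\dagger b_-)|\le2\,\omega'\big(S(h)^2\big)^{1/2}\,\omega'\big((n+1)^2\big)^{1/2}.
$$

Averaging over the decomposition shows that $m(1-u_z^2)=0$ in almost every component. These components have $\Delta=m\ge0$. Therefore $-m^*/2\ge0$, so $m^*=0$. By Theorem 2(c), no polar phase exists. ∎

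## 4. Conclusions

Antiferromagnetic spin-1 lattice bosons with two- and three-body interactions have only one way to break spin symmetry in a periodic ground state: they choose a polar axis. This answers, at the level of symmetry, the question about magnetic structure left open in Ref. [7]. It holds for insulators and superfluids alike, in every dimension.

The LPS-TPS transition of Ref. [6] is ruled out. Finite ground states with $S^z=0$ never have $N_\pm>N_0$, and in infinite volume the longitudinal and transverse phases are rotations of each other. Wherever polar order is present, Eq. (8) predicts an exact ratio of $-2$ between the population imbalances on the two sides of zero quadratic Zeeman field.

We have not determined the positions of the Mott lobe tips. Field theory predicts a spin gap, and hence $m^*=0$, in the one-dimensional superfluid [18]. We proved $m^*=0$ only under the assumptions of Theorem 3, which do not cover the range $U_2<U_0/2$ of Ref. [6]. Theorems 1 and 2 and the Corollary hold throughout that range.
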